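\documentclass[11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,mathtools}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\K}{\mathcal K}
\newcommand{\B}{\mathbb B}
\newcommand{\PP}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\LE}{\operatorname{LE}}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}

\title[Three-dimensional LERW and loop-catchers: a short proof]
{A short proof of the characterization of three-dimensional\\
loop-erased random walk and loop-catchers}
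\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cai, Li and Shiraishi proved that three-dimensional loop-erased random walk
(LERW) converges to the only random curve that becomes a Brownian trace when
the loops of an independent loop soup are attached to it. They also proved the
analogous result for random-walk loop-catchers. We give a short proof of both
theorems, in every bounded Lipschitz domain. We keep Cai's idea of testing the
recovery property against random probes. The probes are now obtained by reading
unconditioned random walks once, and the probability of avoiding an open set is
read off from the powers of a single Green energy. The only estimates on LERW
that we use are two results of Sapozhnikov and Shiraishi.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and main results}\label{sec:intro}

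\subsection*{Background and motivation}
Removing the loops of a random walk in the order in which they close leaves a
simple path, the loop-erased random walk (LERW) of Lawler~\cite{Lawler80}. Its
planar scaling limit is \(\mathrm{SLE}_2\) \cite{LSW04}. In three dimensions
Kozma~\cite{Kozma} proved that a limit exists, by a method that does not
describe it.

Sapozhnikov--Shiraishi~\cite{SS18} proposed a description through the Brownian
loop soup of Lawler--Werner~\cite{LW04}. They showed that, in a ball, every
subsequential limit of LERW is a simple curve, and that attaching to it the
loops of an independent soup of intensity one produces a Brownian trace. They
conjectured that no other law on simple curves has this property.

Cai~\cite{Cai26} settled the planar chordal version of the conjecture. He
also introduced loop-catchers, which play the role of LERW for soups of
intensity \(\lambda\in[0,1]\). His Green-function test evaluates the recovery
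property on random probes, built from an entangled multipath LERW, and so
obtains the mixed moments of the Green function of the complement of the
unknown set. Following the outline in \cite[Section~1.5]{Cai26},
Cai--Li--Shiraishi~\cite{CLS26} carried this out in three dimensions. Their
probes come from random-walk bridges with prescribed endpoints. Their main
technical step is a hittability estimate for these probes that is uniform up to
the endpoints.

This paper gives a shorter proof of the two theorems of \cite{CLS26}. We do not
revisit their corollary on inversion invariance.

\subsection*{Main results}
Throughout, \(B\subset\R^3\) is a bounded connected Lipschitz domain and
\(0\in B\). Let \(\K\) be the compact metric space of nonempty compact subsets
of \(\overline B\) under the Hausdorff distance. Let \(\mathfrak C_B\) consist
of the connected \(K\in\K\) that contain \(0\) and meet \(\partial B\) in
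exactly one point. Let \(\Gamma\subset\mathfrak C_B\) consist of the traces of
simple curves from \(0\) to that point. We write \(W\) for Brownian motion,
\(\tau\) for its exit time from \(B\), and \(R=W[0,\tau]\) for its trace when
\(W_0=0\).

Let \(\mu\) be the Brownian loop measure in \(B\). Given \(K\in\K\) and an
independent Poisson process of loops with intensity \(\lambda\mu\), let
\(\mathcal D_\lambda(K)\) be the closure of the union of \(K\) and the loops
that meet it. A random set \(K\) has the \emph{\(\lambda\)-recovery property} if
\[
 \mathcal D_\lambda(K)\stackrel d=R .
\]
For \(\delta=1/N\), \(N\in\mathbb N\), put \(D^\delta=B\cap\delta\Z^3\). Let
\(S\) be simple random walk on \(\delta\Z^3\), started at \(0\) unless stated
otherwise, and let \(\tau_\delta\) be its exit time from \(D^\delta\).
Chronological loop erasure is denoted by \(\LE\).

\begin{theorem}[{\cite[Theorem~1.1]{CLS26}}]\label{thm:main}
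Exactly one probability measure \(\mathfrak m\) on \(\Gamma\) has the
\(1\)-recovery property. As \(\delta\downarrow0\), the trace of
\(\LE(S[0,\tau_\delta])\) converges in law to \(\mathfrak m\) for the Hausdorff
distance.
\end{theorem}

We prove uniqueness in all of \(\mathfrak C_B\), so the theorem remains true
if curves that are not simple are admitted in \(\Gamma\).

To state the second result, define the symmetric kernels
\[
 m(C,A)=\mu\{\ell:\ell\text{ meets both }C\text{ and }A\},\qquad
 H_\lambda(C,A)=\one_{\{C\cap A=\varnothing\}}e^{-\lambda m(C,A)} .
\]
Define \(m^\delta\) and \(H^\delta_\lambda\) in the same way from the
random-walk loop measure \(\mu^\delta\) of \(D^\delta\). The
\emph{\(\lambda\)-random-walk loop-catcher} of \cite[Section~1.2]{Cai26} is the
random set \(K^\delta_\lambda\subset D^\delta\) such that
\begin{equation}\label{eq:finite-recovery}
 \E H^\delta_\lambda(K^\delta_\lambda,A)
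 =\PP\bigl(S[0,\tau_\delta-1]\cap A=\varnothing\bigr),
 \qquad A\subset D^\delta .
\end{equation}
This linear system for the law has at most one solution. Indeed, the equation
for \(A=D^\delta\setminus F\) involves only subsets of \(F\), and \(F\) itself
has a positive coefficient. We construct the solution in
Section~\ref{sec:finite}. In \cite{CLS26} the vertices are thickened to cells
and joined to \(\partial B\), which moves the set by only \(O(\delta)\).

\begin{theorem}[{\cite[Theorem~1.2]{CLS26}}]\label{thm:catcher}
Let \(0<\lambda\le1\). As \(\delta\downarrow0\), the law of
\(K^\delta_\lambda\) converges to a law \(\nu_\lambda\) on \(\mathfrak C_B\),
carried by sets with empty interior. It is the only law on \(\mathfrak C_B\)
such that
\begin{equation}\label{eq:recovery}
 \E H_\lambda(K,A)=\PP(R\cap A=\varnothing)
\end{equation}
for every compact \(A\subset B\), or equivalently the only one with the
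\(\lambda\)-recovery property. Finally, \(\nu_1=\mathfrak m\).
\end{theorem}

\subsection*{Proof architecture}
We treat all \(\lambda\in(0,1]\) together. For an open set \(U\) with closure
in \(B\), we construct finite signed measures \(\rho_n\) on \(\K\) such that
every solution \(K\) of \eqref{eq:recovery} satisfies
\begin{equation}\label{eq:formula}
 \PP(K\cap U=\varnothing)
 =\lim_{n\to\infty}\int\PP(R\cap C=\varnothing)\,\rho_n(\mathrm dC).
\end{equation}
The measures do not depend on \(K\), so uniqueness follows. Integrating
\eqref{eq:recovery} against probes is Cai's idea. The proof is shortened in
three places.
\begin{enumerate}[label=\textnormal{(\roman*)},leftmargin=2.4em]
\item \emph{One Green energy.}
We attach to \(U\) a number \(X(K)\in[0,1]\), the squared norm of a projection,
which equals one exactly when \(K\) avoids \(U\) (Lemmas~\ref{lem:nonpolar}
and~\ref{lem:energy}). Thus \(\E X(K)^n\to\PP(K\cap U=\varnothing)\). This
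replaces the moment problem, the injectivity of the Green coordinates and the
measurable inversion in \cite[Section~2]{CLS26}.

\item \emph{Probes in one pass.}
A single deletion rule gives LERW, the loop-catchers and all the probes
(Lemma~\ref{lem:pruning}). It replaces the entangled order on loop records and
the recursive catcher and recovery algorithms of \cite[Section~2]{Cai26}.

\item \emph{Free endpoints.}
The quantity \(X\) integrates the Green function over both of its arguments, so
our probes come from unconditioned walks. The convergence of normalized
bridges, the Doob transforms and the endpoint estimates of
\cite[Sections~2--3]{CLS26} are then unnecessary. One union bound gives
hittability (Section~\ref{sec:hit}), and Fatou's lemma gives the passage to the
limit (Section~\ref{sec:limit}).
\end{enumerate}
Besides standard facts on random walk and Brownian motion, we use the two
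results of \cite{SS18} stated in Section~\ref{sec:inputs}. Both are also inputs
to \cite{CLS26}. We use no result of \cite{Cai26} or \cite{CLS26}, and we do
not use Kozma's convergence theorem.

\section{Preliminaries}\label{sec:prelim}

After fixing conventions and quoting our inputs, we prove the two continuum
lemmas behind \eqref{eq:formula}.

\subsection{Notation and conventions}
We fix \(0<\lambda\le1\). The letter \(c\) denotes finite positive constants.
They may depend on \(B\) and on the test function \(f\) and integer \(n\)
introduced below, but not on \(\delta\). The closed Euclidean ball is
\(\B(x,r)\), and \(A^{+r}=\{x\in\overline B:\dist(x,A)\le r\}\). We write
\(U\Subset B\) when \(\overline U\subset B\). A lattice path or loop that is
used as a set stands for its set of vertices.

A nearest-neighbour path \(\omega\) with \(k\ge0\) steps has weight
\(q(\omega)=6^{-k}\) and duration \(k\delta^2/3\). For \(V\subset D^\delta\),
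the Green function \(G^\delta_V(x,y)\) is the total weight of the paths from
\(x\) to \(y\) in \(V\). By the exterior cone condition, \(W\) leaves
\(\overline B\) immediately after time \(\tau\). Donsker's theorem therefore
holds jointly with \(\delta^2\tau_\delta/3\to\tau\), from any interior starting
point. We also use the bound
\begin{equation}\label{eq:exit}
 \max_{x\in D^\delta}\E^x\bigl[(\delta^2\tau_\delta)^2\bigr]\le c .
\end{equation}

A set is \emph{polar} if all its compact subsets have zero Newtonian capacity.
Brownian motion almost surely misses a given compact polar set at all positive
times, and so does \(\mu\)-almost every loop. Line segments are polar. The image
under \(W\) of any nondegenerate time interval has dimension two, and is
therefore not polar. See \cite[Chapters~4 and~8]{MP} for these facts.

\subsection{Loop measures}
The measure \(\mu^\delta\) gives mass \(6^{-k}/k\) to each rooted loop of
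\(k\ge2\) steps in \(D^\delta\). The measure \(\mu\) is the restriction to loops
in \(B\) of
\(\int_{\R^3}\int_0^\infty t^{-1}(2\pi t)^{-3/2}\mathbf P^t_{z,z}\dd t\dd z\),
where \(\mathbf P^t_{z,z}\) is the law of the Brownian bridge. For distinct
\(z_1,\dots,z_p\in V\subset D^\delta\) we have
\begin{equation}\label{eq:green-product}
 \prod_{j=1}^pG^\delta_{V\setminus\{z_1,\dots,z_{j-1}\}}(z_j,z_j)
 =\exp\mu^\delta\bigl\{\ell\subset V:\ell\text{ meets }\{z_1,\dots,z_p\}\bigr\};
\end{equation}
see \cite[Section~9.3]{LL} or \cite[Section~5]{Lawler18}.

We record only the range and the duration of a loop, and so regard
\(\mu^\delta\) and \(\mu\) as measures on \(\K\times[0,\infty)\). The
convergence of loop measures \cite{LT07}, \cite[Theorem~2.2]{SS18} is needed
only in the following weak form.

\begin{fact}\label{fact:loops}
If \(\mathcal E\subset\K\times[0,\infty)\) is open, then
\(\liminf_\delta\mu^\delta(\mathcal E)\ge\mu(\mathcal E)\). If \(\mathcal E\) is
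closed and its loops have diameter at least some \(a>0\), then
\(\limsup_\delta\mu^\delta(\mathcal E)\le\mu(\mathcal E)<\infty\).
\end{fact}

We recall the reason. For whole-space loops with bounded root and with duration
in a compact subset of \((0,\infty)\), weak convergence follows from the local
limit theorem and the invariance principle for bridges. For diameter at least
\(a\), the remaining durations are uniformly negligible by the integrable
Gaussian bound \(ct^{-5/2}e^{-a^2/(ct)}\). Finally, the condition
\(\ell\subset B\) is open, the condition \(\ell\subset\overline B\) is closed,
and the two differ by a null set because of the exterior cone condition.

In particular \(m(C,A)<\infty\) for disjoint \(C,A\in\K\). Since loops are
compact, it follows that
\begin{equation}\label{eq:monotone}
 H_\lambda(C^{+r},A^{+r})\uparrow H_\lambda(C,A)\qquad\text{as }r\downarrow0 .
\end{equation}
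By monotonicity the same holds if only one of the two sets is enlarged. Also by
\eqref{eq:monotone}, \(H_\lambda\) is lower semicontinuous on \(\K^2\), hence
Borel.

\subsection{Two results on loop-erased random walk}\label{sec:inputs}
The first input is a rescaled and slightly weakened form of
\cite[Lemma~3.3]{SS18}, an off-centre version of \cite[Lemma~4.6]{Kozma}. It
applies to all initial segments of the walk simultaneously.

\begin{fact}\label{fact:beurling}
For each \(p\ge1\) there are \(\kappa>0\) and \(c_p<\infty\) with the following
property. Let \(\delta<r_1<r_2\), and let \(x,v\in\delta\Z^3\) satisfy
\(|x-v|>r_2\). With \(\PP^x\)-probability at least \(1-c_p(r_1/r_2)^p\), the
following holds for all \(t\ge0\). If \(\gamma=\LE(S[0,t])\) meets
\(\B(v,r_1)\), then an independent walk from \(v\) has probability at most
\((r_1/r_2)^\kappa\) of avoiding \(\gamma\setminus\B(v,r_1)\) until it leaves
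\(\B(v,r_2)\).
\end{fact}

The second input is \cite[Theorem~1.2]{SS18}. We use it only to show that the
limit in Theorem~\ref{thm:main} is a simple curve.

\begin{fact}\label{fact:ball}
Let \(L\in\mathbb N\), and stop \(S\) when it leaves \(\B(0,L)\). Every
subsequential limit in law of its loop erasure, for the Hausdorff distance, is
almost surely a simple arc with \(0\) as an endpoint.
\end{fact}

\subsection{Recovery property and local nonpolarity}
The law of a random closed subset of \(B\) is determined by its probabilities of
avoiding compact sets \cite[Section~1.1]{Molchanov}. Every \(K\in\mathfrak C_B\)
is the closure of \(K\cap B\), since its boundary point is not isolated. The
same is then true of \(\mathcal D_\lambda(K)\). For both of these random sets,
the law is thus determined by the probabilities of avoiding compact
\(A\subset B\). On approximating \(A\) by its open neighbourhoods, we see that
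it is also determined by the probabilities of avoiding open \(U\Subset B\).

We first reconcile the different forms of the recovery property.

\begin{lemma}\label{lem:equivalence}
For a random \(K\in\mathfrak C_B\), the following are equivalent: the
\(\lambda\)-recovery property; \eqref{eq:recovery} for all \(A\in\K\);
\eqref{eq:recovery} for all compact \(A\subset B\).
\end{lemma}

\begin{proof}
Suppose \(K\cap A=\varnothing\). Attached loops of diameter less than
\(\frac12\dist(K,A)\) stay at a positive distance from \(A\), and there are
finitely many other loops. Taking the closure therefore creates no new
intersection with \(A\), and
\(\PP(\mathcal D_\lambda(K)\cap A=\varnothing\mid K)=H_\lambda(K,A)\). So the
first condition implies the second, which contains the third. The third implies
the first by the preceding paragraph.
\end{proof}

The next lemma says that a solution has no polar pieces. The argument is the one
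in \cite[Section~1.5]{Cai26} and \cite[Section~2]{CLS26}.

\begin{lemma}\label{lem:nonpolar}
Let \(K\in\mathfrak C_B\) have the \(\lambda\)-recovery property. Almost surely,
for every open \(U\subset B\), the set \(K\cap U\) is either empty or nonpolar.
\end{lemma}

\begin{proof}
Fix rational open balls \(V\Subset V'\Subset B\). It suffices to show that the
event that \(K\) meets \(V\) and \(K\cap\overline{V'}\) is polar has probability
zero. Condition on such a \(K\). Almost surely no loop meets
\(K\cap\overline{V'}\), so an attached loop that enters \(V\) must also leave
\(V'\). With probability
\(\exp\{-\lambda m(\overline V,\overline B\setminus V')\}>0\), no loop of the
soup does both. In that case \(\mathcal D_\lambda(K)\cap V=K\cap V\) is nonempty
and polar. But almost surely \(R\cap V\) is either empty or nonpolar, because if
it is nonempty it contains the image of a time interval.
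\end{proof}

\subsection{Detecting an open set by a Green energy}
For \(f\in C_c(B)\) and \(A\in\K\), put
\begin{equation}\label{eq:X}
 X_f(A)=\int_Bf(x)\,\E^x\Bigl[\int_0^\tau
   f(W_t)\one_{\{W[0,t]\cap A=\varnothing\}}\dd t\Bigr]\dd x
 =\int f\,G_{B\setminus A}f\dd x ,
\end{equation}
where \(G_{B\setminus A}\) is the Green operator of Brownian motion killed on
leaving \(B\setminus A\). A suitable signed \(f\) makes this number sensitive
only to a prescribed open set.

\begin{lemma}\label{lem:energy}
For each nonempty open \(U\Subset B\) there is \(f\in C_c^\infty(B)\) such that,
for all \(A\in\K\),
\[
 0\le X_f(A)\le1,\qquad X_f(A)=1\ \text{ if }A\cap U=\varnothing,\qquad
 X_f(A)<1\ \text{ if }A\cap U\text{ is nonpolar}.
\]
\end{lemma}

\begin{proof}
Give \(H^1_0(B)\) the inner product
\(\langle u,v\rangle=\frac12\int\nabla u\cdot\nabla v\). Choose a smooth
\(\varphi\ge0\) with \(\{\varphi>0\}=U\) and \(\|\varphi\|=1\), and let
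\(f=-\frac12\Delta\varphi\). The function \(u=G_{B\setminus A}f\) is the element
of \(H^1_0(B\setminus A)\) that satisfies
\[
 \langle u,v\rangle=\int fv=\langle\varphi,v\rangle,
 \qquad v\in H^1_0(B\setminus A).
\]
This description of the Green operator is valid in every bounded open set
\cite[Section~4.4]{FOT}. Thus \(u\) is the orthogonal projection of \(\varphi\)
onto \(H^1_0(B\setminus A)\), and
\(X_f(A)=\langle\varphi,u\rangle=\|u\|^2\). This number lies in \([0,1]\), and
it equals one if and only if \(\varphi\in H^1_0(B\setminus A)\).

If \(A\cap U=\varnothing\), the functions \((\varphi-\eps)_+\) have compact
support in \(B\setminus A\) and converge to \(\varphi\). Hence \(X_f(A)=1\).
Conversely, suppose that \(v_j\in C_c^\infty(B\setminus A)\) converge to
\(\varphi\), and let \(F\subset A\cap U\) be compact and nonempty. The functions
\((\varphi-v_j)/\min_F\varphi\) are at least one on \(F\), and their energies
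tend to zero. So \(F\) has zero capacity, and \(A\cap U\) is polar.
\end{proof}

\section{Loop-catchers and finite probes}\label{sec:finite}

In this section we obtain the loop-catchers and the probes from one rule. It
rests on the description of the soup loops at a vertex by a negative binomial
number of excursions; see \cite{LeJan} and \cite[Section~5]{Lawler18}.

\subsection{Pruning a list of paths}
For \(\theta\in[0,1]\), define \(a_\theta(j)\ge0\) by
\((1-z)^{-\theta}=\sum_{j\ge0}a_\theta(j)z^j\). Multiplying the series for
\(\lambda\) and \(1-\lambda\) gives
\(\sum_{j=0}^Ma_\lambda(j)a_{1-\lambda}(M-j)=1\) for every \(M\ge0\).

Let \(\boldsymbol\omega=(\omega^1,\dots,\omega^n)\) be finite paths in
\(D^\delta\). Read them one after another, each in chronological order. Keep a
set \(F\) of vertices, which is empty at the start and is not reset between
paths. At a vertex \(z\in F\), simply move on. At a vertex \(z\notin F\), do the
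following.
\begin{quote}
Let \(M\) be the number of further returns of the current path to \(z\) before
it meets \(F\) or ends. Using fresh randomness, choose \(J\in\{0,\dots,M\}\)
with probability \(a_\lambda(J)a_{1-\lambda}(M-J)\). Jump ahead to the \(J\)th
return, deleting the loop in between. Add \(z\) to \(F\) and move on.
\end{quote}
We call this \emph{pruning}. Its output is a list of paths with the same
endpoints as the input. The union of their ranges is the final set \(F\), which
we denote by \(C(\boldsymbol\omega)\).

When \(\lambda=1\) we always have \(J=M\). If also \(n=1\), the rule jumps to
the last visit of each new vertex, so that \(C(\omega)=\LE(\omega)\).

The next lemma lists the two properties we need. For Cai's constructions, their
counterparts are \cite[Lemma~2.4]{Cai26}, \cite[Lemma~6.1]{CLS26} and
\cite[(2.10)]{Cai26}.

\begin{lemma}\label{lem:pruning}
\leavevmode
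\begin{enumerate}[label=\textnormal{(\alph*)},leftmargin=2.4em]
\item \(C(\boldsymbol\omega)\) is a union of sets of the form
\(\LE(\omega^i[0,t])\).
\item Let \(x_i,y_i\in D^\delta\) for \(i\le n\), and let
\(A\subset\overline B\). Then
\[
 \sum_{\boldsymbol\omega}\ \prod_{i=1}^nq(\omega^i)\
 \E\bigl[H^\delta_\lambda(C(\boldsymbol\omega),A)\bigr]
 =\prod_{i=1}^nG^\delta_{D^\delta\setminus A}(x_i,y_i),
\]
where \(\omega^i\) ranges over the paths from \(x_i\) to \(y_i\) in
\(D^\delta\) and \(\E\) averages over the pruning.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) We claim that whenever the procedure stands at time \(t\) of \(\omega^i\),
we have \(\LE(\omega^i[0,t])\subset F\cup\{\omega^i_t\}\). This is clear at
\(t=0\). Before each step the current vertex belongs to \(F\), and the step adds
at most the next vertex to the loop erasure. So steps preserve the claim. A
deleted loop avoids \(F\), so it meets the current loop erasure only at its tip
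and leaves it unchanged. So jumps preserve the claim too. These loop erasures
therefore lie in \(C(\boldsymbol\omega)\), and every vertex of
\(C(\boldsymbol\omega)\) is the tip of one of them.

(b) Fix a list \(\boldsymbol\eta\) of paths with the given endpoints. Let
\(z_1,\dots,z_p\) be its vertices in order of first appearance, and put
\(F_j=\{z_1,\dots,z_j\}\) and \(C=F_p\). Let \(M_j\) be the number of returns to
\(z_j\) in \(\boldsymbol\eta\) after its first appearance and before that path
meets \(F_{j-1}\) or ends.

By an excursion from \(z\) we mean a loop at \(z\) that returns to \(z\) only at
its last step. The runs of the procedure with output \(\boldsymbol\eta\)
correspond bijectively to the choices, for each \(j\), of an integer
\(J_j\ge0\) and a sequence of \(J_j\) excursions from \(z_j\) that avoid
\(F_{j-1}\). The input is recovered by inserting these excursions at the first
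appearance of \(z_j\). The excursions inserted at \(z_{j+1},\dots,z_p\) avoid
\(F_j\), so the number \(M\) found at \(z_j\) is \(J_j+M_j\). Given its input,
the run thus has probability \(\prod_ja_\lambda(J_j)a_{1-\lambda}(M_j)\).

For \(V\subset D^\delta\), let \(w_V(\boldsymbol\eta)\) be the sum, over all
inputs lying in \(V\), of the weight of the input times the probability of the
output \(\boldsymbol\eta\). It vanishes unless \(C\subset V\). In that case, let
\(\pi_j\) be the total weight of the excursions from \(z_j\) in
\(V\setminus F_{j-1}\). Then
\[
 \sum_{J\ge0}a_\lambda(J)\pi_j^J=(1-\pi_j)^{-\lambda}
 =G^\delta_{V\setminus F_{j-1}}(z_j,z_j)^\lambda ,
\]
and \eqref{eq:green-product} gives
\[
 w_V(\boldsymbol\eta)=\prod_{i=1}^nq(\eta^i)\prod_{j=1}^pa_{1-\lambda}(M_j)\
 \exp\bigl(\lambda\,\mu^\delta\{\ell\subset V:\ell\text{ meets }C\}\bigr).
\]
Only the exponential depends on \(V\). Hence
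\(w_{D^\delta\setminus A}(\boldsymbol\eta)
=w_{D^\delta}(\boldsymbol\eta)H^\delta_\lambda(C,A)\). Sum over
\(\boldsymbol\eta\), and use
\(\sum_{\boldsymbol\eta}w_V(\boldsymbol\eta)=\prod_iG^\delta_V(x_i,y_i)\).
\end{proof}

\subsection{The catcher and the probes}
Apply Lemma~\ref{lem:pruning}(b) with \(n=1\) and \(x_1=0\). Multiply by
\(\PP^{y_1}(\tau_\delta=1)\) and sum over \(y_1\). This shows that
\(C(S[0,\tau_\delta-1])\) solves \eqref{eq:finite-recovery}. From now on we
therefore take
\[
 K^\delta_\lambda=C(S[0,\tau_\delta-1]).
\]
In particular, \(K^\delta_1\) is \(\LE(S[0,\tau_\delta])\) without its last
vertex.

Next, fix \(f\in C_c(B)\). Define a signed measure \(\sigma^\delta\) on paths in
\(D^\delta\) by giving a path \(\omega\) from \(x\) to \(y\) the mass
\(\frac13\delta^5f(x)f(y)q(\omega)\). Equivalently,
\begin{equation}\label{eq:sigma}
 \int\Phi\dd\sigma^\delta=\delta^3\sum_{x\in D^\delta}f(x)\,
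 \E^x\Bigl[\frac{\delta^2}3\sum_{k<\tau_\delta}f(S_k)\Phi(S[0,k])\Bigr].
\end{equation}
By \eqref{eq:exit}, its total variation is bounded in \(\delta\). The
\emph{\(n\)th probe} \(\rho^\delta_n\) is the signed measure on \(\K\) obtained
by pruning a list distributed according to \((\sigma^\delta)^{\otimes n}\) and
recording the set \(C\). Lemma~\ref{lem:pruning}(b) gives
\begin{equation}\label{eq:finite-probe}
 \int H^\delta_\lambda(C,A)\,\rho^\delta_n(\mathrm dC)=X^\delta_f(A)^n,
 \qquad X^\delta_f(A):=\sigma^\delta\{\omega:\omega\cap A=\varnothing\}.
\end{equation}

\section{Hittability of pruned walks}\label{sec:hit}

Here we show that a long loop which comes close to a pruned walk almost always
meets it. For \(C\subset D^\delta\) and \(s,u>0\), define the near-miss mass
\[
 N^\delta_{s,u}(C)=\mu^\delta\{\ell:\ell\text{ has duration}>u,\
   0<\dist(\ell,C)\le s\}.
\]

\begin{proposition}\label{prop:near-miss}
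Let \(\rho^\delta\) be either the law of \(K^\delta_\lambda\) or a probe
\(\rho^\delta_n\), with \(f\) and \(n\) fixed. Then
\(\sup_\delta|\rho^\delta|(\K)<\infty\), and for every \(u>0\),
\begin{equation}\label{eq:near-miss}
 \lim_{s\downarrow0}\limsup_{\delta\downarrow0}
 \int\bigl(1\wedge N^\delta_{s,u}(C)\bigr)\,|\rho^\delta|(\mathrm dC)=0 .
\end{equation}
\end{proposition}

Let \(\kappa\) be the exponent of Fact~\ref{fact:beurling} for \(p=8\), and put
\(\alpha=\kappa/4\). Call a path \(\omega\) in \(D^\delta\) \emph{\(s\)-good} if
the following holds for every \(\gamma=\LE(\omega[0,t])\) and every
\(z\in\delta\Z^3\) with \(\dist(z,\gamma)\le s\) and \(|z-\omega_0|>2\sqrt s\):
\[
 \PP^z\bigl(S\text{ avoids }\gamma\text{ until it leaves }\B(z,2\sqrt s)\bigr)
 \le s^\alpha .
\]
Initial segments of \(s\)-good paths are \(s\)-good. In the next two lemmas,
\(s\) is sufficiently small and \(\delta\le s/10\).

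A union bound, as in the proof of \cite[Theorem~3.1]{SS18}, shows that most
walks are good.

\begin{lemma}\label{lem:good}
For every \(x\in D^\delta\), we have
\(\PP^x(S[0,\tau_\delta-1]\text{ is not \(s\)-good})\le cs\).
\end{lemma}

\begin{proof}
Choose at most \(cs^{-3}\) lattice points such that every lattice point within
distance \(1\) of \(B\) is within distance \(s\) of one of them. Apply
Fact~\ref{fact:beurling}, with \(r_1=2s\) and \(r_2=\sqrt s\), at each chosen
point \(v\) with \(|v-x|>\sqrt s\). Its conclusion holds at all of them outside
an event of probability \(cs^{-3}(2\sqrt s)^8\le cs\).

Work outside this event, and let \(\gamma\) and \(z\) be as in the definition.
Take a chosen point \(v\) with \(|v-z|\le s\). Then \(|v-x|>\sqrt s\), and
\(\gamma\) meets \(\B(v,2s)\). Consider the probability of avoiding
\(\gamma\setminus\B(v,2s)\) until leaving \(\B(v,\sqrt s)\). As a function of
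the starting point it is harmonic in \(\B(v,2s)\), and at \(v\) it is at most
\((2\sqrt s)^\kappa\). By the Harnack inequality \cite[Theorem~6.3.9]{LL}, its
value at \(z\) is at most \(cs^{\kappa/2}\le s^\alpha\). Since
\(\B(v,\sqrt s)\subset\B(z,2\sqrt s)\), the path is \(s\)-good.
\end{proof}

Good paths have few near misses. The computation with rooted loops follows
\cite[Proposition~5.2]{SS18} and \cite[Section~4]{CLS26}.

\begin{lemma}\label{lem:miss}
Suppose that \(\omega^1,\dots,\omega^n\) are \(s\)-good and that
\(\delta^2\le u/10\). Then every outcome \(C\) of their pruning satisfies
\[
 N^\delta_{s,u}(C)\le cu^{-3/2}\bigl(\sqrt s+s^\alpha+s/u\bigr).
\]
\end{lemma}

\begin{proof}
The loops being counted have an even number \(k>3u\delta^{-2}\) of steps.
Moving the root by \(k/2\) steps preserves mass and range. At the cost of a
factor \(2\), we may thus count only loops that come within distance \(s\) of
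\(C\) during their first \(k/2\) steps. Put \(j=\lfloor k/4\rfloor\). Whatever
happens up to time \(k/2+j\), the walk is back at the root at time \(k\) with
probability at most \(ck^{-3/2}\). If \(T\) is the first time that \(S\) is
within distance \(s\) of \(C\), we obtain
\[
 N^\delta_{s,u}(C)\le c\sum_{k>3u\delta^{-2}}k^{-5/2}\sum_{y\in D^\delta}
 \PP^y\bigl(T<\infty,\ S[T,T+j]\cap C=\varnothing\bigr).
\]
We split the last probability according to the position of \(S_T\).

A walk from \(y\) visits \(\B(\omega^i_0,2\sqrt s)\) with probability at most
\(1\wedge(c\sqrt s/|y-\omega^i_0|)\). Hence the case where \(S_T\) lies in one
of these \(n\) balls contributes at most \(c\sqrt s\,\delta^{-3}\) to the sum
over \(y\).

Suppose that \(S_T\) lies in none of them. By Lemma~\ref{lem:pruning}(a), it is
within distance \(s\) of some \(\LE(\omega^i[0,t])\subset C\). The walk then
leaves \(\B(S_T,2\sqrt s)\) without meeting \(C\) with conditional probability
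at most \(s^\alpha\). By Markov's inequality, it stays in that ball for \(j\)
steps with probability at most \(cs/(j\delta^2)\le cs/u\).

The sum over \(y\) is therefore at most
\(c\delta^{-3}(\sqrt s+s^\alpha+s/u)\). To finish, use
\(\sum_{k>3u\delta^{-2}}k^{-5/2}\le cu^{-3/2}\delta^3\).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:near-miss}]
For \(K^\delta_\lambda\), combine Lemmas~\ref{lem:good} and~\ref{lem:miss}. For
the probes, \eqref{eq:sigma}, the Cauchy--Schwarz inequality, \eqref{eq:exit}
and Lemma~\ref{lem:good} give
\[
 |\sigma^\delta|\{\omega\text{ is not \(s\)-good}\}
 \le c\max_x\E^x\bigl[\delta^2\tau_\delta;\
     S[0,\tau_\delta-1]\text{ is not \(s\)-good}\bigr]\le c\sqrt s .
\]
The measure \(|\rho^\delta_n|\) is dominated by the image of
\(|\sigma^\delta|^{\otimes n}\) under pruning. This product measure has bounded
mass, and it gives mass at most \(c\sqrt s\) to the lists that contain a path
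which is not \(s\)-good. Lemma~\ref{lem:miss} applies to all other lists.
\end{proof}

\section{Passing the recovery identities to the limit}\label{sec:limit}

We now take limits in \eqref{eq:finite-recovery} and \eqref{eq:finite-probe}.
After the test set is thickened, monotonicity in the thickness does the work of
a coupling of loop soups.

\begin{proposition}\label{prop:transfer}
Let \(\rho^\delta\) be as in Proposition~\ref{prop:near-miss}. Every sequence of
meshes has a subsequence along which \(\rho^\delta\) converges weakly to a
finite signed measure \(\rho\) on \(\K\) with the following property. For each
\(A\in\K\) and all but countably many \(r>0\),
\[
 \int H^\delta_\lambda(C,A^{+r})\,\rho^\delta(\mathrm dC)\longrightarrow
 h(r):=\int H_\lambda(C,A^{+r})\,\rho(\mathrm dC).
\]
\end{proposition}

\begin{proof}
Since \(\K\) is compact, we can pass to a subsequence along which the positive
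and negative parts of \(\rho^\delta\) both converge. Each part satisfies
\eqref{eq:near-miss}, so we may treat them separately. A part whose mass tends
to zero contributes nothing. After normalizing and applying Skorokhod's theorem,
we may therefore assume that \(\rho^\delta\) and \(\rho\) are the laws of random
sets with \(C^\delta\to C\) almost surely. The function \(h\) is now monotone,
and so has countably many discontinuities. It suffices to prove that, for
\(0<r'<r\),
\begin{equation}\label{eq:sandwich}
 h(r)\le\liminf_\delta\E H^\delta_\lambda(C^\delta,A^{+r})
 \le\limsup_\delta\E H^\delta_\lambda(C^\delta,A^{+r})\le h(r').
\end{equation}

\emph{Lower bound.}
Suppose \(C\cap A^{+r}=\varnothing\). For small \(\eps\), the set \(C^{+\eps}\)
is disjoint from \(A^{+r}\), and it eventually contains \(C^\delta\). The loops
that meet both \(C^{+\eps}\) and \(A^{+r}\) form a closed family with diameters
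bounded below. By Fact~\ref{fact:loops},
\(\liminf_\delta H^\delta_\lambda(C^\delta,A^{+r})\ge
H_\lambda(C^{+\eps},A^{+r})\). Letting \(\eps\downarrow0\) and using
\eqref{eq:monotone}, we may replace \(C^{+\eps}\) by \(C\). The resulting
inequality is trivial when \(C\) meets \(A^{+r}\). Now apply Fatou's lemma.

\emph{Upper bound.}
Fix \(s,u>0\), and let \(m_u\) be defined like \(m\), but counting only loops of
duration greater than \(u\). Consider the open family
\[
 \mathcal E=\{\ell:\ell\text{ has duration}>u,\ \dist(\ell,C)<s/2,\
  \dist(\ell,A)<r\}.
\]
For small \(\delta\), a lattice loop in \(\mathcal E\) meets \(A^{+r}\) and
comes within distance \(s\) of \(C^\delta\). It either meets \(C^\delta\) or is
a near miss. By Fact~\ref{fact:loops},
\[
 \liminf_\delta\bigl(m^\delta(C^\delta,A^{+r})+N^\delta_{s,u}(C^\delta)\bigr)
 \ge\mu(\mathcal E)\ge m_u(C,A^{+r'}).
\]
Moreover, if \(C\) meets \(A^{+r'}\), then \(C^\delta\) eventually meets
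\(A^{+r}\). Since \(e^{-\lambda a}\le e^{-\lambda(a+b)}+1\wedge b\) for
\(a,b\ge0\), it follows that
\[
 \limsup_\delta\Bigl(H^\delta_\lambda(C^\delta,A^{+r})
   -1\wedge N^\delta_{s,u}(C^\delta)\Bigr)
 \le\one_{\{C\cap A^{+r'}=\varnothing\}}e^{-\lambda m_u(C,A^{+r'})}.
\]
All terms are bounded, so we can take expectations by the reverse Fatou lemma.
Let \(s\downarrow0\), using \eqref{eq:near-miss}, and then let \(u\downarrow0\).
This gives the last inequality in \eqref{eq:sandwich}.
\end{proof}

Removing the thickening gives both continuum identities.

\begin{corollary}\label{cor:identities}
\leavevmode
\begin{enumerate}[label=\textnormal{(\alph*)},leftmargin=2.4em]
\item Every subsequential limit in law of \(K^\delta_\lambda\) satisfies
\eqref{eq:recovery} for all \(A\in\K\).
\item For \(f\in C_c(B)\) and \(n\ge1\), there is a finite signed measure
\(\rho_n\) on \(\K\) such that
\begin{equation}\label{eq:probe}
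 \int H_\lambda(C,A)\,\rho_n(\mathrm dC)=X_f(A)^n,\qquad A\in\K .
\end{equation}
\end{enumerate}
\end{corollary}

\begin{proof}
Take the limit measures from Proposition~\ref{prop:transfer}, and fix \(A\in\K\).
By Donsker's theorem, the range of \(S[0,\tau_\delta-1]\) converges in law to
\(R\). By Donsker's theorem and the uniform integrability given by
\eqref{eq:exit}, the measure \eqref{eq:sigma}, viewed as a measure on ranges,
converges weakly to its Brownian counterpart in \eqref{eq:X}. The same holds
with \(|f|\) in place of \(f\). Under these finite limit measures, the distance
from the range to \(A\) has at most countably many atoms. So, for all but
countably many \(r\),
\[
 \PP\bigl(S[0,\tau_\delta-1]\cap A^{+r}=\varnothing\bigr)\to
 \PP(R\cap A^{+r}=\varnothing),\qquad X^\delta_f(A^{+r})\to X_f(A^{+r}).
\]
By \eqref{eq:finite-recovery}, \eqref{eq:finite-probe} and
Proposition~\ref{prop:transfer}, both identities hold with \(A^{+r}\) in place
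of \(A\), again for all but countably many \(r\). Let \(r\downarrow0\) through
such values, and use \eqref{eq:monotone} and bounded convergence.
\end{proof}

\section{Characterization of the 3D Brownian loop-catcher}\label{sec:catcher}

We can now prove \eqref{eq:formula}, and with it uniqueness and convergence for
every \(\lambda\in(0,1]\).

\begin{proof}[Proof of Theorem~\ref{thm:catcher}, except for the identity
\(\nu_1=\mathfrak m\)]
\emph{Uniqueness.}
Let \(K\in\mathfrak C_B\) satisfy the equivalent conditions of
Lemma~\ref{lem:equivalence}. Given a nonempty open \(U\Subset B\), take \(f\)
from Lemma~\ref{lem:energy} and \(\rho_n\) from
Corollary~\ref{cor:identities}(b). By \eqref{eq:probe}, Fubini's theorem and the
symmetry of \(H_\lambda\),
\[
 \E\bigl[X_f(K)^n\bigr]=\int\E H_\lambda(K,C)\,\rho_n(\mathrm dC)
 =\int\PP(R\cap C=\varnothing)\,\rho_n(\mathrm dC).
\]
By Lemmas~\ref{lem:nonpolar} and~\ref{lem:energy},
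\(X_f(K)^n\to\one_{\{K\cap U=\varnothing\}}\) almost surely. Bounded convergence
gives \eqref{eq:formula}. The right side of \eqref{eq:formula} does not involve
\(K\), and the left side determines the law of \(K\) as \(U\) varies.

\emph{Existence and convergence.}
By compactness, every sequence of meshes has a subsequence along which
\(K^\delta_\lambda\) and the stopped walk converge jointly in law, to \(K\) and
the stopped Brownian motion \(W\). The set \(K^\delta_\lambda\) is the range of
a nearest-neighbour path from \(0\) to \(S_{\tau_\delta-1}\), and it is
contained in the range of the walk. Hence \(K\) is connected and
\(\{0,W_\tau\}\subset K\subset R\). Thus \(K\in\mathfrak C_B\), and \(K\) has
empty interior because \(R\) does. By Corollary~\ref{cor:identities}(a), \(K\)
satisfies \eqref{eq:recovery}. By uniqueness, all subsequential limits have the
same law \(\nu_\lambda\).
\end{proof}

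\section{Characterization of the 3D LERW scaling limit}\label{sec:lerw}

It remains to show that the limit at \(\lambda=1\) is a simple curve. We reduce
this to the case of a ball by letting the walk continue after it leaves \(B\).

\begin{lemma}\label{lem:simple}
The law \(\nu_1\) is carried by \(\Gamma\).
\end{lemma}

\begin{proof}
Choose an integer \(L\) with \(\overline B\subset\B(0,L-1)\). Let
\(\widetilde\gamma^\delta\) be the loop erasure of \(S\) stopped on leaving
\(\B(0,L)\). For an integer \(j>1/\dist(0,\partial B)\), let \(\gamma^\delta_j\)
be the initial segment of the path \(K^\delta_1\) up to its first vertex within
distance \(1/j\) of \(\partial B\). Pass to a subsequence and use Skorokhod's
theorem. We may then assume that the walk converges almost surely to \(W\),
locally uniformly and together with its exit time from \(B\), and that
\[
 K^\delta_1\to K,\qquad \widetilde\gamma^\delta\to\widetilde\gamma,\qquad
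 \gamma^\delta_j\to\gamma_j\quad\text{for every }j .
\]
Each \(\gamma_j\subset K\subset R\) is compact and connected, contains \(0\),
and is at distance exactly \(1/j\) from \(\partial B\). Also
\(\gamma_j\subset\gamma_{j+1}\). The increments of \(S\) after \(\tau_\delta\)
are independent of \(S[0,\tau_\delta]\). Therefore \(W_{\tau+\cdot}-W_\tau\) is
a Brownian motion independent of the pair \((W|_{[0,\tau]},\gamma_j)\).

\emph{Step 1: each \(\gamma_j\) is a simple arc starting at \(0\).}
Let \(E_j\) be the event that, after time \(\tau\), \(W\) leaves \(\B(0,L+1)\)
before meeting \(\gamma_j\). On \(E_j\), for small \(\delta\), the walk does not
meet \(\gamma^\delta_j\) between time \(\tau_\delta\) and its exit from
\(\B(0,L)\). Then \(\gamma^\delta_j\) is not erased, and it is an initial
segment of \(\widetilde\gamma^\delta\). So \(\gamma_j\subset\widetilde\gamma\)
on \(E_j\). By Fact~\ref{fact:ball}, \(\gamma_j\) is then a nondegenerate
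compact connected subset of a simple arc, and it contains the endpoint \(0\).
It is therefore itself a simple arc starting at \(0\).

This conclusion concerns \(\gamma_j\) alone. It thus holds almost surely,
provided that \(E_j\) almost surely has positive conditional probability given
\((W|_{[0,\tau]},\gamma_j)\). Segments are polar, so almost surely \(R\) misses
every segment that has rational endpoints and does not contain \(0\). Since
\(W_\tau\notin\gamma_j\), we can go straight from \(W_\tau\) to a nearby
rational point \(p\ne0\) without meeting \(\gamma_j\). We then continue along
the segment from \(p\) to a large integer multiple of \(p\). This polygonal path
leaves \(\B(0,L+1)\) and is at positive distance from \(\gamma_j\). Brownian
motion follows it closely with positive probability, as required.

\emph{Step 2: the terminal part.}
Let \(T_j\) be the trace of \(W\) between its first time within distance \(1/j\)
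of \(\partial B\) and time \(\tau\). These sets decrease to \(\{W_\tau\}\). The
vertices of \(K^\delta_1\) that come after \(\gamma^\delta_j\) are visited by
the walk after it first comes within distance \(1/j\) of \(\partial B\). Hence
\(K\subset\gamma_j\cup T_j\) for every \(j\), and so
\[
 K=\{W_\tau\}\cup\bigcup_j\gamma_j,\qquad
 \gamma_{j+1}\setminus\gamma_j\subset T_j .
\]
The strictly increasing arcs \(\gamma_j\) combine into an injective continuous
path \([0,1)\to B\) starting at \(0\). By the last inclusion, this path tends to
\(W_\tau\in\partial B\). Adding this endpoint gives a simple curve with trace
\(K\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Section~\ref{sec:catcher}, \(\nu_1\) is the only law on
\(\mathfrak C_B\supset\Gamma\) with the \(1\)-recovery property. By
Lemma~\ref{lem:simple}, it is a law on \(\Gamma\). It is the limit of
\(K^\delta_1\), which is within Hausdorff distance \(\delta\) of the trace of
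\(\LE(S[0,\tau_\delta])\). Thus \(\mathfrak m=\nu_1\) has all the stated
properties. This also completes the proof of Theorem~\ref{thm:catcher}.
\end{proof}

\end{document}
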